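\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\lV}{{}^{\lambda}\mathcal{V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
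\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\rk}{rk}

\title[All the weights of the boundary motive]{All the weights of the boundary motive of Hilbert-Siegel and other PEL Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider simple PEL Shimura varieties of type A or C, for instance Hilbert-Siegel varieties of any genus, and the Chow motives $\lV$ over them attached to highest weights $\lambda$. For every $\lambda$ and every neat level, we determine all the weights of the degeneration of $\lV$ at the boundary of the Baily-Borel compactification. They are the weights of a direct summand of Pink's formula, cut out by an inequality on Satake parameters. If $\lambda$ is regular at one place and the level is small, they form an explicit union of intervals indexed by involutions of the Weyl group. For Hilbert-Siegel varieties of genus 2 we list them for all $\lambda$ and all neat levels. This completes, and corrects, a theorem of Cavicchi on the weights avoided around 0 and 1.
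\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background: weights at the boundary}
Let $S_K$ be a PEL Shimura variety of neat level $K$, with group $G$. Write $j:S_K\to S_K^*$ for the immersion into the Baily-Borel compactification and $i$ for the immersion of the boundary. Ancona \cite{Anc15} attaches to an irreducible representation $V_\lambda$ of $G$ a Chow motive $\lV$ over $S_K$. Its degeneration $i^*j_*\lV$, the \emph{boundary motive}, is mixed. We denote by $\Wt(i^*j_*\lV)$ the set of its weights for the motivic weight structure.

Wildeshaus \cite{Wil19a} showed that if $0$ and $1$ are not in this set, then interior cohomology is realized by a canonical Chow motive. When the boundary has dimension zero, the weights can be read from Pink's formula \cite{Pin92}; this covers Hilbert-Blumenthal and Picard varieties \cite{Wil12,Wil15,Cloi17}. For Siegel threefolds, Wildeshaus \cite{Wil19b} found the largest interval around $0$ and $1$ which contains no weight. The main theorem of Cavicchi \cite[Sect.~2.1]{Cav19} describes the same interval for genus 2 Hilbert-Siegel varieties, with a parity hypothesis for its sharpness.

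Our aim is to find the whole set $\Wt(i^*j_*\lV)$, in any rank. An upper bound on weights can be checked one stratum at a time, and this is how the central interval is obtained. The absence of one given weight cannot be checked in this way. One has to decide which classes in Pink's formula for a stratum are composition factors supported on that stratum, and which are stalks of composition factors with larger support.

\subsection*{The role of the Hecke operators of the linear parts}
Suppose that the PEL datum is simple of type A or C, with division algebra $D$. Pink's formula for the $r$-th boundary stratum involves spaces $H^p(\Gamma,U_A)$. Here $\Gamma$ belongs to a family $\cG_r(K)$ of congruence subgroups of $\GL_r(D)$, and $U_A$ is one of the algebraic representations provided by Kostant's theorem. Let $H^p(\Gamma,U_A)^+$ be the direct summand on which all normalized Satake parameters of $\GL_r(D)$ have absolute value $<1$ (Definition \ref{def:pos}). Our main result, Theorem \ref{thm:main}, says that these summands are exactly the composition factors. With the explicit integer $\omega(A)$ of \eqref{eq:omega}, it gives the following.

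\begin{introthm}[Corollary \ref{cor:weights}]
For every $\lambda$ and every neat $K$, the set $\Wt(i^*j_*\lV)$ is stable under $n\mapsto 1-n$. Its positive elements are exactly the integers $\omega(A)-p$ such that $H^p(\Gamma,U_A)^+\neq0$ for some $r\geq1$ and some $\Gamma\in\cG_r(K)$.
\end{introthm}

The answer can be made combinatorial. In Definition \ref{def:par} we single out the involutions $\theta$ of the Weyl group which are \emph{parallel} for $\lambda$, and attach to each of them an explicit interval of integers $I(\theta)$. Let $\Omega(\lambda)$ be the union of these intervals.

\begin{introthm}[Theorem \ref{thm:inv}]
For every $\lambda$, all elements of $\Omega(\lambda)$ are weights of $i^*j_*\lV$ once $K$ is small enough. If $\lambda$ is regular at one archimedean place at least, there is no other positive weight, at any neat level.
\end{introthm}

For regular $\lambda$, the same set gives the weights of the motive of $S_K$ over the reflex field (Corollary \ref{cor:abs}).

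In genus 2 we need no restriction on $\lambda$ or on the neat level. Let $F$ be totally real of degree $d$, with set of embeddings $I_F$, and let $k_{1,\sigma}\geq k_{2,\sigma}\geq0$ be the coordinates of $\lambda$.

\begin{introthm}\label{thm:g2}
Let $S_K$ be a genus 2 Hilbert-Siegel variety over $F$, of any neat level. The positive weights of $i^*j_*\lV$ form the union of the following intervals, in which $J\subset I_F$ and $\kappa\in\Z$.
\begin{enumerate}
\item $d\kappa+|J|+[1,d]$, whenever $k_{1,\sigma}=\kappa$ for $\sigma\notin J$ and $k_{2,\sigma}=\kappa+1$ for $\sigma\in J$.
\item $d(\kappa+1)+|J|+[1,d]$, whenever $k_{1,\sigma}+k_{2,\sigma}=\kappa$ for $\sigma\notin J$ and $k_{1,\sigma}-k_{2,\sigma}=\kappa+2$ for $\sigma\in J$.
\item If $k_{1,\sigma}=\kappa_1$ and $k_{2,\sigma}=\kappa_2$ for all $\sigma$, the interval $d(\kappa_1+\kappa_2)+[2,2d]$ when $\kappa_1>\kappa_2$, and the interval $d(\kappa_1+\kappa_2)+[\epsilon,3d]$ when $\kappa_1=\kappa_2$.
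\end{enumerate}
Here $\epsilon=2$, unless $d\geq2$ and every group in $\cG_2(K)$ has a single cusp, in which case $\epsilon=3$.
\end{introthm}

One has $\epsilon=2$ as soon as $K$ lies in a principal congruence subgroup of level $\geq2$. Theorem \ref{thm:g2} removes the parity hypothesis of \cite{Cav19}. It also shows that the main theorem there must be amended when $d\geq2$: the intervals (2) can occur when $k_1$ and $k_2$ are not constant. Remark \ref{rmk:correction} gives an example which can be checked independently of our arguments.

For $\lambda$ irregular at every place we do not obtain, beyond genus 2, a complete list in terms of $\lambda$ alone. Theorem 1 still applies, and Remark \ref{rmk:limit} shows that such a list would include all the degrees in which small congruence subgroups of $\GL_g(F)$ have cohomology.

\subsection*{Relation with earlier work}
Morel's weight truncations \cite{Mor08} compute, in the Grothendieck group, the alternating sums of the objects described in Theorem \ref{thm:main}. Nair \cite{Nai13} relates these truncations to weighted cohomology \cite{GHM94} and to Franke's filtration \cite{Fra98}; see also \cite{Ni26}. These are the results closest to ours. The motivic weights require each perverse degree separately, and we reach it by a different route, which does not use Morel's truncations. Hodge weights in boundary cohomology were studied by Harris and Zucker \cite{HZ94}.

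Looijenga and Rapoport \cite{LR91} discovered that the \emph{central} Hecke operators of the linear part detect the weight. We use all of its spherical Hecke operators to detect the support as well. Separating cohomology by the size of Hecke eigenvalues is the classical Manin-Drinfeld argument, as used by Harder \cite{Har87}.

\subsection*{Organisation of the paper}
Section \ref{sec:prelim} fixes the setting and states the results we borrow. Section \ref{sec:deg} states the main theorem, derives Theorem 1 from it, and then proves it by induction on the strata. Section \ref{sec:lists} contains the explicit lists and the application to motives over the reflex field.

\subsection*{Notations}
We write $[a,b]$ for an interval of integers. Motives have coefficients in a sufficiently large number field inside $\C$, and we fix an isomorphism $\overline\Q_\ell\simeq\C$. Functors on sheaves are derived. Ordinary cohomology sheaves are denoted by $R^n$ and perverse ones by $\pH^n$.

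\section{The Shimura datum, its boundary and the cohomology of the linear parts}\label{sec:prelim}

\subsection{Groups and strata}
Fix a PEL datum of type A or C whose algebra $D$ is a division algebra; every simple datum reduces to this case by Morita equivalence. Let $E$ be the centre of $D$, $e^2=[D:E]$, and $I_E=\mathrm{Hom}(E,\C)$. Let $F$ be the maximal totally real subfield of $E$, of degree $d$. In type A, $E$ is a CM field. In type C, $E=F$ and $D$ is $F$ or a totally indefinite quaternion algebra. In both cases $D$ is split at infinity. Hilbert-Siegel varieties are the case $D=F$.

Let $V$ be the skew-Hermitian $D$-module of the datum, $q$ its Witt index, and $G$ its group of similitudes with rational multiplier. Choose an isotropic flag $0=V_0\subset\dots\subset V_q$ with $\dim_DV_r=r$. Let $G_r$ be the isometry group of $V_r^\perp/V_r$, so that $G_0\subset G$. The stabilizer $Q_r$ of $V_r$ in $G_0$ has a Levi decomposition
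\[
Q_r=(M_r\times G_r)\ltimes W_r,\qquad M_r(\Q)=\GL_r(D).
\]
Let $z_r:\mathbb G_m\to M_r$ be the inclusion of the scalars. For $m\in M_r(\R)$ put $\delta_r(m)=|\det(m\mid\mathrm{Lie}\,W_r)|$.

Let $\cD_r$ be the symmetric domain of $G_r$. The Satake extension $\cD_0^*$ is the union of the $G_0(\Q)$-translates of the $\cD_r$. The stabilizer of $\cD_r$ is $Q_r(\Q)$. The connected components of $S_K^*(\C)$ are the spaces
\[
X_\Delta^*=\Delta\backslash\cD_0^*,\qquad \Delta=G_0(\Q)\cap gKg^{-1},\quad g\in G(\Af).
\]
By neatness, the stabilizer in $\Delta$ of a point of $\cD_r$ is $\Delta\cap M_rW_r(\Q)$. Its images in $M_r(\Q)$, as $g$ varies, form a family $\cG_r(K)$ of neat congruence subgroups.

The translates of $\cD_r$ give a smooth stratum $i_r:Z_r\to S_K^*$, with $Z_0=S_K$. We write $d_r$ for its dimension and $c_r=d_0-d_r$ for its codimension. In genus 2, $Z_1$ is the union of the Klingen strata and $Z_2$ that of the Siegel strata.

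\subsection{Highest weights and Kostant's theorem}
For $\tau\in I_E$ write $V\otimes_{E,\tau}\C=V_\tau^{\oplus e}$. In type C, $G_{0,\C}=\prod_\tau\mathrm{Sp}(V_\tau)$. In type A, $V_{\bar\tau}$ is dual to $V_\tau$, and $G_{0,\C}$ has one factor $\GL(V_\tau)$ for each pair $\{\tau,\bar\tau\}$. In both cases $M_{r,\C}=\prod_{\tau\in I_E}\GL_{re}$. Choose a Borel subgroup of $G_{0,\C}$ contained in all the $Q_{r,\C}$, and let $\rho$ be the half-sum of its roots. Then $c_r=\langle\rho,z_r\rangle$.

Let $\Lambda_\tau$ be the set of coordinates of $-(\lambda+\rho)$ at $\tau$, to which we add their opposites in type C. It has $\dim V_\tau$ elements, lies in $\Z$ or in $\frac12+\Z$, and satisfies $\Lambda_{\bar\tau}=-\Lambda_\tau$. For Hilbert-Siegel varieties of genus $g$,
\[
\Lambda_\sigma=\{\pm(k_{n,\sigma}+g+1-n):1\leq n\leq g\}.
\]

Let $\cA_r$ be the set of families $A=(A_\tau)_{\tau\in I_E}$ such that
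\begin{equation}\label{eq:adm}
A_\tau\subset\Lambda_\tau,\qquad |A_\tau|=re,\qquad A_\tau\cap(-A_{\bar\tau})=\varnothing .
\end{equation}
The Kostant representatives $w$ for $Q_r$ are in bijection with $\cA_r$: one takes for $A$ the coordinates of $-w(\lambda+\rho)$ on $M_r$. Let $l(A)$ be the length of $w$, that is, the number of roots of $W_r$ which are positive on $-w(\lambda+\rho)$. Kostant's theorem reads
\[
H^*(W_r,V_\lambda)=\bigoplus_{A\in\cA_r}(U_A\boxtimes U'_A)[-l(A)],
\]
where $U_A\boxtimes U_A'$ is the representation of $M_r\times G_r$ of highest weight $w(\lambda+\rho)-\rho$. The dual of $U_A\otimes\delta_r^{1/2}$ has infinitesimal character $A$. We put
\begin{equation}\label{eq:omega}
\Sigma(A)=\sum_{\tau\in I_E}\sum_{a\in A_\tau}a,\qquad \omega(A)=\Sigma(A)+c_r-l(A).
\end{equation}

\subsection{The weights of the boundary motive}
A constructible Beilinson motive $M$ \emph{avoids weight $n$} if it sits in an exact triangle $M'\to M\to M''\to M'[1]$, with $M'$ of weights $\leq n-1$ and $M''$ of weights $\geq n+1$. We let $\Wt(M)$ be the set of integers which $M$ does not avoid.

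Let $\cF=\mu_\ell(V_\lambda)$ be the lisse sheaf on $S_K$ attached to $V_\lambda$. It is pure of some weight $w(\lambda)$, and the realization of $\lV$ is $\cF[-w(\lambda)]$.

\begin{theorem}[Wildeshaus]\label{thm:cons}
An integer $n$ belongs to $\Wt(i^*j_*\lV)$ if and only if
\[
\Gr^W_{w(\lambda)+m+n}\pH^m(i^*j_*\cF)\neq0\quad\text{for some }m.
\]
\end{theorem}

This is weight conservativity for motives of abelian type \cite[Thm.~4.4]{Wil18}. The boundary motive of a PEL Shimura variety is of abelian type by \cite[Sect.~5]{Wil19a}; see also \cite[Sect.~8]{Wil17} and the proof of \cite[Thm.~2.2]{Wil19b}.

All complexes below come from $\cF$ by the six operations, perverse cohomology and passage to subquotients. Their cohomology objects therefore have weight filtrations, and morphisms are strict for them \cite{Mor25}.

\subsection{Towers and Pink's theorem}
Let $\Delta$ run through the groups $G_0(\Q)\cap K'$ with $K'$ neat. If $\gamma\in G_0(\Q)$ and $\gamma\Delta'\gamma^{-1}\subset\Delta$, we have a finite morphism $[\gamma]:X^*_{\Delta'}\to X^*_\Delta$. It is defined over a number field, and the inverse image of $Z_r$ is $Z_r$.

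A \emph{tower} $\cT$ is a family of complexes $\cT_\Delta$ on the $X_\Delta^*$, with lisse cohomology along the strata, together with morphisms $\cT_\Delta\to[\gamma]_*\cT_{\Delta'}$. These are required to be compatible with composition, to be the identity if $\gamma\in\Delta=\Delta'$, and to identify $\cT_\Delta$ with $([1]_*\cT_{\Delta'})^{\Delta/\Delta'}$ if $\Delta'$ is normal in $\Delta$. The complexes $j_*\cF$ form a tower. The operations $\pH^m$, $W_a$, $\Gr^W_a$, $R^ni_r^*$ and $R^ni_r^!$ commute with the finite direct images $[\gamma]_*$, so they take towers to towers.

The domain $\cD_r$ is contractible. Hence a tower of local systems on $Z_r$ is determined by the representation
\[
L=\varinjlim_\Delta H^0(\cD_r,\cT_\Delta)
\]
of $Q_r(\Q)$, and we identify the two. The fibre at level $\Delta$ over a point of $\cD_r$ is the space of invariants of $\Delta\cap M_rW_r(\Q)$ in $L$.

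The group $W_r(\Q)$ acts trivially on $L$. Indeed, a given vector is fixed by a congruence subgroup $\Theta=\Theta_M\ltimes\Theta_W$ of $M_rW_r(\Q)$. For $n$ sufficiently divisible, $z_r(n)^{-1}\Theta z_r(n)$ contains $\Theta$ and any given element of $W_r(\Q)$. The invariants of these two conjugate groups have the same finite dimension, so they coincide. It follows that $L$ is an \emph{admissible} representation of $M_r(\Q)$: each vector is fixed by a congruence subgroup, and each congruence subgroup has finite-dimensional invariants. We write $\IC_r(L)$ for the tower of intermediate extensions of $L[d_r]$.

For $A\in\cA_r$ put $N_A^p=\varinjlim_\Gamma H^p(\Gamma,U_A)$, the limit being over congruence subgroups of $M_r(\Q)$. This is an admissible representation, with $(N^p_A)^\Gamma=H^p(\Gamma,U_A)$.

\begin{theorem}[Pink]\label{thm:pink}
There is an isomorphism of towers
\[
R^ni_r^*j_*\cF\simeq\bigoplus_{A\in\cA_r}N_A^{n-l(A)}\boxtimes U'_A .
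\]
The summand indexed by $A$ is pure of weight $w(\lambda)+\Sigma(A)+c_r$.
\end{theorem}

This combines Kostant's theorem with \cite[Thms.~4.2.1, 5.3.1, Prop.~5.6.2]{Pin92}; for compatibility with change of level see \cite[Sect.~4.8]{Pin92}. The weight cocharacter of the boundary datum is that of $G$ multiplied by $z_r$. So the weight is $w(\lambda)-\langle w(\lambda+\rho)-\rho,z_r\rangle$, which is the stated value.

\subsection{Automorphic description of the cohomology}
For an admissible representation $N$ of $M_r(\Q)$, define by smooth induction
\[
\Pi(N)=\Ind_{M_r(\Q)}^{M_r(\Af)}\bigl(N\otimes\delta_r^{1/2}\bigr).
\]
The functor $\Pi$ is exact and faithful, with values in admissible representations of $M_r(\Af)$. Up to the twist, $\Pi(N^*_A)$ is the cohomology of the adelic locally symmetric space of $M_r$ with coefficients in $U_A$. We write $|\det|$ for the adelic absolute value of the reduced norm, and $\times$ for normalized parabolic induction.

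\begin{definition}
Let $A\in\cA_r$. An \emph{$A$-datum} is a sequence $\pi=(\pi_1,\dots,\pi_t)$ with the following properties.
\begin{enumerate}
\item $\pi_n=\pi_n^u|\det|^{\nu_n}$, where $\pi_n^u$ is an irreducible unitary representation in the discrete automorphic spectrum of $M_{r_n}$, and $r_1+\dots+r_t=r$.
\item The \emph{exponents} $\nu_n$ are real and $\nu_1\geq\dots\geq\nu_t$.
\item The infinitesimal characters $B^n=(B^n_\tau)_\tau$ of the $\pi_n$ form a partition of $A$.
\end{enumerate}
We let $l(\pi)$ be the number of triples $(\tau,a,a')$ with $a\in B^n_\tau$, $a'\in B^{n'}_\tau$, $n<n'$ and $a>a'$.
\end{definition}

\begin{theorem}[{Franke \cite[Thms.~14, 18, 19]{Fra98}}]\label{thm:franke}
There is a spectral sequence of representations of $M_r(\Af)$ converging to $\Pi(N_A^*)$, whose initial term, graded by total degree, is
\[
\bigoplus_\pi\ (\pi_{1,f}\times\dots\times\pi_{t,f})\otimes\Bigl(\bigotimes_{n=1}^tH^*(\pi_{n,\infty})\Bigr)[-l(\pi)].
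\]
The sum is over $A$-data, up to permutation of factors with equal exponents. The filtration degree of $\pi$ depends only on its exponents $\nu_n$, counted with multiplicities $r_n$.
\end{theorem}

Here $H^*(\pi_{n,\infty})$ is Lie algebra cohomology relative to the product of a maximal compact subgroup and $\R_{>0}$. Its coefficients are an irreducible finite-dimensional representation of $M_{r_n}(\R)$ with infinitesimal character $-B^n$, determined by $(B^1,\dots,B^t)$.

We also need a truncated version. The constituents of the cohomology of the unipotent radical of a standard parabolic subgroup of $M_r$, with coefficients in $U_A$, are indexed by ordered partitions $(B^1,\dots,B^t)$ of $A$. Suppose $\Sigma(A)\leq0$. Let $N^*_{A,\leq0}$ be the limit over $\Gamma$ of the weighted cohomology \cite{GHM94} which retains, along each stratum of the reductive Borel-Serre compactification, the constituents such that
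\begin{equation}\label{eq:profile}
\Sigma(B^1)+\dots+\Sigma(B^n)\leq0\qquad(1\leq n\leq t).
\end{equation}

\begin{theorem}[Goresky-Harder-MacPherson, Nair, Franke]\label{thm:weighted}
\leavevmode
\begin{enumerate}
\item As a representation of $M_r(\Q)$, the total cohomology of $i_r^*\IC_0(V_\lambda)$ is the sum of the $N^*_{A,\leq0}\otimes U'_A$ over all $A\in\cA_r$ with $\Sigma(A)\leq0$.
\item There is a spectral sequence converging to $\Pi(N^*_{A,\leq0})$, as in Theorem \ref{thm:franke}, in which only the data satisfying \eqref{eq:profile} appear.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Sects.~22--23]{GHM94}, for the lower middle profile. For (2), Nair \cite{Nai99} identifies weighted cohomology with weighted $L^2$-cohomology. He treats semisimple groups. This suffices, because for a cofinal set of $\Gamma$ the locally symmetric space of $M_r$ is the product of that of its derived group with a compact torus. Franke's spectral sequence for weighted $L^2$-cohomology \cite[Thms.~14, 16, 19]{Fra98} applies when the bound imposed on the exponents is dominant. The bound \eqref{eq:profile} is given by a positive multiple of the vector $(0,\dots,0,\Sigma(A))\in\R^r$, which is dominant since $\Sigma(A)\leq0$. All these identifications are natural in $\Gamma$ and compatible with conjugation by $M_r(\Q)$.

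Finally, we use the following facts on general linear groups.
\begin{enumerate}
\item[(F1)] A unitary representation in the discrete spectrum of $M_k$ has a transfer to the discrete spectrum of $\GL_{ke}$ over $E$, with the same components wherever $D$ splits \cite{Bad08}. The transfer is a constituent of $\xi|\det|^{(b-1)/2}\times\dots\times\xi|\det|^{(1-b)/2}$, for some $b\geq1$ and some unitary cuspidal $\xi$ \cite{MW89}. A cuspidal representation which is supercuspidal wherever $D$ ramifies is a transfer \cite{Bad08}.
\item[(F2)] At an unramified place with residue field of order $q_v$, the Satake parameters $\alpha$ of a unitary cuspidal representation satisfy $q_v^{-1/2}<|\alpha|<q_v^{1/2}$. The Satake parameters at almost all places determine the cuspidal support \cite[I, Cor.~2.5; II, Thm.~4.4]{JS81}.
\item[(F3)] Suppose that a factor $\pi_n$ of a datum has cuspidal transfer to $\GL_m$. Then $H^*(\pi_{n,\infty})$ is either zero, or non-zero exactly in the degrees $u_n+[0,v_n-1]$, where
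\[
(u_n,v_n)=\bigl(d\lfloor m^2/4\rfloor,\ d\lceil m/2\rceil\bigr)\text{ in type C},\qquad (u_n,v_n)=\bigl(dm(m-1)/2,\ dm\bigr)\text{ in type A}.
\]
The second alternative holds after a twist by a character of finite order with suitable signs at infinity \cite[Lemmes 3.14, 4.9]{Clo90}.
\end{enumerate}

\section{The composition factors of the degeneration}\label{sec:deg}

\subsection{Statement of the main result}

\begin{definition}\label{def:pos}
An irreducible admissible representation of $M_r(\Af)$ is \emph{positive} if, at almost all places of $E$, all its Satake parameters have absolute value $<1$. It is \emph{negative} if, at almost all places, they all have absolute value $>1$. An admissible representation $N$ of $M_r(\Q)$ is positive, or negative, if all irreducible subquotients of $\Pi(N)$ are. For $r=0$, every representation counts as positive.
\end{definition}

For example, $|\det|^\nu$ is positive for large $\nu>0$.

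\begin{lemma}
Every admissible $N$ has a unique decomposition $N=N^+\oplus N^\circ$ such that $N^+$ is positive and $\Pi(N^\circ)$ has no positive subquotient. The functors $N\mapsto N^+$ and $N\mapsto N^\circ$ are exact.
\end{lemma}

\begin{proof}
The spherical Hecke operators commute and act on finite-dimensional spaces of invariants. Hence $\Pi(N)$ is a direct sum indexed by systems of Satake parameters given at almost all places. Group the terms into a positive part and the rest.

By strong approximation, the quotient of $M_r(\Af)$ by the closure of $M_r(\Q)$ is a profinite abelian group. Multiplication by one of its characters does not change the absolute values of Satake parameters, so it preserves both parts. They are therefore stable under multiplication by all locally constant functions on this quotient. This means that they are induced from subrepresentations of $N\otimes\delta_r^{1/2}$. Uniqueness and exactness hold because there are no non-zero maps between representations of the two kinds.
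\end{proof}

We put $H^p(\Gamma,U_A)^+=((N_A^p)^+)^\Gamma$.

\begin{theorem}\label{thm:main}
For every $\lambda$ and all integers $a$ and $m$, there is an isomorphism of towers of perverse sheaves over $\C$
\[
\Gr^W_a\pH^m(j_*\cF)\simeq\bigoplus_{r=0}^q\ \bigoplus_{\substack{A\in\cA_r\\ w(\lambda)+d_0+\Sigma(A)=a}}\IC_r\Bigl(\bigl(N_A^{m-d_r-l(A)}\bigr)^+\boxtimes U'_A\Bigr).
\]
\end{theorem}

The proof ends in Subsection \ref{sec:proof}. We first draw the consequence for the boundary motive.

\begin{corollary}\label{cor:weights}
For every $\lambda$ and every neat $K$, the set
\[
\Omega_K(\lambda)=\{\omega(A)-p:\ r\geq1,\ A\in\cA_r,\ \Gamma\in\cG_r(K),\ H^p(\Gamma,U_A)^+\neq0\}
\]
consists of positive integers, and $\Wt(i^*j_*\lV)=\Omega_K(\lambda)\cup(1-\Omega_K(\lambda))$.
\end{corollary}

\begin{proof}
Say that a constituent of $\Gr_a^W\pH^m$ has \emph{excess} $a-m-w(\lambda)$. By Theorem \ref{thm:cons} we have to list the excesses in $i^*j_*\cF$.

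In Theorem \ref{thm:main}, the term containing $N_A^p$ has excess $d_0+\Sigma(A)-d_r-l(A)-p=\omega(A)-p$. Its fibres at level $K$ are the spaces $H^p(\Gamma,U_A)^+\otimes U_A'$ with $\Gamma\in\cG_r(K)$. So the constituents of $j_*\cF$ supported on the boundary have $\Omega_K(\lambda)$ as their set of excesses. They are the constituents of $i^!j_{!*}\cF[1]$, a complex of weights $\geq w(\lambda)+1$. Hence these excesses are positive.

The set $\Omega_K(\lambda)$ does not change when $V_\lambda$ is replaced by its dual. Indeed, on $G_0$ the dual is the complex conjugate of $V_\lambda$. Conjugation replaces $(A_\tau)_\tau$ by $(A_{\bar\tau})_\tau$, and preserves $\omega$ and positivity. By Verdier duality, the boundary constituents of $j_!\cF[1]$ therefore have $1-\Omega_K(\lambda)$ as their set of excesses.

Now use the triangle $j_!\cF\to j_*\cF\to i_*i^*j_*\cF\to j_!\cF[1]$. Its first term lies in perverse degrees $\leq d_0$ and its second in perverse degrees $\geq d_0$. In degree $d_0$, the image of the first map is the intermediate extension. So the constituents of $i^*j_*\cF$ are the boundary constituents of $j_*\cF$ together with those of $j_!\cF[1]$, without cancellation.
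\end{proof}

\subsection{The signs of the exponents}
A residual representation with a small positive exponent may have Satake parameters on both sides of the unit circle. The disjointness condition in \eqref{eq:adm} excludes this.

\begin{lemma}\label{lem:sign}
Let $\pi^u|\det|^\nu$ be a factor of an $A$-datum, with infinitesimal character $B$, and let $b$ be as in \textup{(F1)}.
\begin{enumerate}
\item For every $\tau$ we have $-B_{\bar\tau}=B_\tau-2\nu$, and $B_\tau$ contains $b$ numbers $x,x+1,\dots,x+b-1$.
\item We have $|2\nu|\geq b$. The finite part of $\pi^u|\det|^\nu$ is positive if $\nu>0$ and negative if $\nu<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=(C_\tau)_\tau$ be the infinitesimal character of the cuspidal representation $\xi$ of (F1). Then
\[
B_\tau=\bigcup_{s}\,(C_\tau+\nu+s),\qquad s=\tfrac{1-b}2,\tfrac{3-b}2,\dots,\tfrac{b-1}2 .
\]
In particular $C$ is real. Since $\xi$ is unitary, $C_{\bar\tau}=-C_\tau$. This proves (1).

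By \eqref{eq:adm}, $B_\tau$ and $B_\tau-2\nu$ are disjoint subsets of $\Lambda_\tau$. Hence $2\nu$ is an integer. A string of $b$ consecutive numbers is disjoint from its translate by the integer $2\nu$ only if $|2\nu|\geq b$. Thus every $\nu+s$ has the sign of $\nu$ and absolute value at least $\frac12$. At almost all places the Satake parameters are the numbers $\alpha q_v^{-\nu-s}$, with $\alpha$ a Satake parameter of $\xi$. The bound in (F2) concludes the proof.
\end{proof}

Consequently, the term of Theorem \ref{thm:franke} indexed by $\pi$ is positive if all the exponents of $\pi$ are $>0$. Otherwise it has no positive subquotient.

\subsection{Stalks and costalks of intersection complexes}

\begin{proposition}\label{prop:open}
Let $r\geq1$ and $n\in\Z$. Then $R^ni_r^*\IC_0(V_\lambda)$ is negative, and $R^ni_r^!\IC_0(V_\lambda)$ is positive.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:weighted}, an irreducible subquotient of $\Pi(R^ni_r^*\IC_0(V_\lambda))$ is a subquotient of $\pi_{1,f}\times\dots\times\pi_{t,f}$, for a datum with $\Sigma(B^1)\leq0$. By Lemma \ref{lem:sign}(1), $\Sigma(B^1)$ is a positive multiple of $\nu_1$. Hence $0\geq\nu_1\geq\dots\geq\nu_t$. By Lemma \ref{lem:sign}(2), all the factors are negative, and so is the subquotient.

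For the second statement, fix $x\in\cD_r$. At each level $\Delta$, Verdier duality gives a perfect pairing $\langle\ ,\ \rangle_\Delta$ between the fibres at $x$ of $R^ni_r^!\IC_0(V_\lambda)$ and $R^{-n-2d_r}i_r^*\IC_0(V_\lambda^\vee)$. It is given by integration over a small neighbourhood of the image of $x$. Pulling back to a level $\Delta'\subset\Delta$ therefore multiplies it by the local degree, which is the index $[\Delta_x:\Delta'_x]$ of the stabilizers.

Choose a Haar measure on the closure of $M_rW_r(\Q)$ in $M_rW_r(\Af)$. The pairings $\mathrm{vol}(\overline{\Delta_x})\langle\ ,\ \rangle_\Delta$ pass to the limit. Conjugation by $m\in M_r(\Q)$ multiplies volumes by $\delta_r(m)^{-1}$, by the product formula. So the limit pairing satisfies $\langle mu,mv\rangle=\delta_r(m)^{-1}\langle u,v\rangle$. The two representations thus become contragredient after twisting each by $\delta_r^{1/2}$. Their images under $\Pi$ are contragredient too, since the closure of $M_r(\Q)$ is normal and cocompact in $M_r(\Af)$. Passing to the contragredient inverts the Satake parameters, and we conclude by the first statement for $V_\lambda^\vee$.
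\end{proof}

\begin{proposition}\label{prop:all}
Let $0\leq k<r$. Let $N$ be a positive representation of $M_k(\Q)$ and $U'$ an algebraic representation of $G_k$. Then, for all $n$,
\[
\bigl(R^ni_r^*\IC_k(N\boxtimes U')\bigr)^+=0,\qquad \bigl(R^ni_r^!\IC_k(N\boxtimes U')\bigr)^\circ=0 .
\]
\end{proposition}

\begin{proof}
Use primes for the objects attached to $G_k$ in place of $G_0$. Let $?$ be $*$ or $!$, and let $N^?$ be the representation $R^n(i'_{r-k})^?\IC'_0(U')$ of $M_{r-k}(\Q)$. Let $P\subset M_r$ be the stabilizer of $V_k\subset V_r$. Its Levi quotient is $M_k\times M_{r-k}$. We claim that
\begin{equation}\label{eq:ind}
R^ni_r^?\IC_k(N\boxtimes U')\simeq\Ind_{P(\Q)}^{M_r(\Q)}(N\boxtimes N^?),
\end{equation}
where the induction is smooth and unnormalized.

At level $\Delta$, let $f$ be the map to $X_\Delta^*$ from the disjoint union of the Baily-Borel compactifications of the components of $Z_k$. It is finite, and an isomorphism over $Z_k$ \cite[Sects.~6--7]{Pin90}. Hence $\IC_k(N\boxtimes U')$ is the direct image under $f$ of the intermediate extension on these compactifications, and $f_*$ commutes with $i_r^*$ and $i_r^!$ by base change.

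Let $x\in\cD_r$. The translates of $\cD_k$ with $x$ in their closure correspond to the $k$-dimensional subspaces of $V_r$, that is, to $M_r(\Q)/P(\Q)$. The fibre of $f$ over $x$ is the set of $\Delta_x$-orbits in this set. The orbit of $V_k$ contributes the invariants of $\Delta\cap PW_r(\Q)$ in $N\boxtimes N^?$. To see this, note that the finite-rank local system defined by $N$ at level $\Delta$ becomes constant on a finite congruence covering; compute there and take invariants. The other orbits contribute the conjugate spaces. The sum of the contributions is the space of $\Delta_x$-invariants of the right side of \eqref{eq:ind}. This description is compatible with the maps $[\gamma]$, which proves the claim.

Let $\delta_P$ be the modulus character of $P(\R)$. On $M_k\times M_{r-k}$ we have $\delta_r\delta_P=\delta_k\boxtimes\delta'_{r-k}$, as both sides are the modulus character of $Q_k\cap Q_r$. By \eqref{eq:ind} and the product formula,
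\[
\Pi\bigl(R^ni_r^?\IC_k(N\boxtimes U')\bigr)\simeq\Pi(N)\times\Pi'(N^?).
\]
The Satake parameters of a subquotient are those of a subquotient of $\Pi(N)$ together with those of a subquotient of $\Pi'(N^?)$. Apply Proposition \ref{prop:open} to $G_k$. For $?=*$, the last $(r-k)e\geq1$ parameters have absolute value $>1$ at almost all places. For $?={!}$, all the parameters have absolute value $<1$ at almost all places.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}
A pure perverse sheaf is geometrically semisimple, so it decomposes canonically according to supports \cite[Sect.~5.3]{BBD82}. We obtain a decomposition of towers
\begin{equation}\label{eq:dec}
\Gr_a^W\pH^m(j_*\cF)=\bigoplus_{k=0}^q\IC_k(L_k^{a,m}),
\end{equation}
where $L_k^{a,m}$ is a tower of local systems on $Z_k$, pure of weight $a-d_k$. In view of Theorem \ref{thm:pink}, we have to prove that
\begin{equation}\label{eq:goal}
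L_r^{a,m}\simeq\bigl(\Gr^W_{a-d_r}R^{m-d_r}i_r^*j_*\cF\bigr)^+
\end{equation}
as representations of $M_r(\Q)\times G_r(\Q)$. We use induction on $r$. The case $r=0$ is clear.

Let $r\geq1$. For $k<r$, the induction hypothesis shows that $L_k^{a,m}$ is a finite sum of representations $N\boxtimes U'$ with $N$ positive. So Proposition \ref{prop:all} applies to these summands of \eqref{eq:dec}. For $k>r$, the support of $\IC_k(L_k^{a,m})$ does not meet $Z_r$.

Consider first the functors
\[
T_a^n(\cT)=\bigl(\Gr^W_{a-d_r}R^{n-d_r}i_r^*\cT\bigr)^+ .
\]
They give long exact sequences, because $\Gr^W_{a-d_r}$ and $(\ )^+$ are exact. They vanish on the summands of \eqref{eq:dec} with $k\neq r$. Therefore $T_a^n(\Gr^W_{a'}\pH^m(j_*\cF))$ is $(L_r^{a,m})^+$ if $n=0$ and $a'=a$, and is zero otherwise. Running through the weight filtration, we find that $T_a^n(\pH^m(j_*\cF))$ is $(L_r^{a,m})^+$ for $n=0$ and zero for $n\neq0$. The spectral sequence
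\[
T_a^n\bigl(\pH^m(j_*\cF)\bigr)\Longrightarrow T_a^{n+m}(j_*\cF)
\]
thus degenerates. It identifies the right side of \eqref{eq:goal} with $(L_r^{a,m})^+$.

Consider next the functors $\cT\mapsto(R^{n-d_r}i_r^!\cT)^\circ$. They too vanish on the summands with $k\neq r$. The same argument shows that $(R^{m-d_r}i_r^!j_*\cF)^\circ$ has a filtration whose graded pieces are the $(L_r^{a,m})^\circ$ for $a\in\Z$. But $i_r^!j_*=0$. Hence $L_r^{a,m}=(L_r^{a,m})^+$, which proves \eqref{eq:goal} and Theorem \ref{thm:main}. \qed

\section{The explicit lists of weights}\label{sec:lists}

\subsection{Parallel involutions}
As $\lambda+\rho$ is regular, we may identify the Weyl group with the group of families $\theta=(\theta_\tau)_\tau$ of permutations of the sets $\Lambda_\tau$ such that $\theta_{\bar\tau}(-a)=-\theta_\tau(a)$. Let $\theta$ be an involution. An \emph{arc} of $\theta_\tau$ is an orbit $\{a,a'\}$ with $a>a'$, and its \emph{span} is $a-a'$.

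\begin{definition}\label{def:par}
An involution $\theta\neq1$ is \emph{parallel} for $\lambda$ if each $\theta_\tau$ has at most $eq$ arcs, and if the number of arcs of $\theta_\tau$ of any given span is independent of $\tau$ and divisible by $e$. For such a $\theta$, let
\begin{itemize}
\item $\Sigma(\theta)$ be half the sum of the spans of all the arcs of all the $\theta_\tau$, $\tau\in I_E$;
\item $t(\theta)$ be the number of distinct spans;
\item $l(\theta)$ be its length in the Weyl group, and $\rk\theta$ the dimension of its $(-1)$-eigenspace on the Cartan subalgebra.
\end{itemize}
We put
\[
I(\theta)=\Sigma(\theta)-\frac{l(\theta)+\rk\theta}2+[\,t(\theta),\rk\theta\,],\qquad \Omega(\lambda)=\bigcup_{\theta\text{ parallel}}I(\theta).
\]
\end{definition}

For Hilbert-Siegel varieties, being parallel just means that the multiset of spans is the same at all real places. For $D=\Q$, every non-trivial involution is parallel. The integer $(l(\theta)+\rk\theta)/2$ is the length of the involution in the sense of Richardson and Springer \cite{RS90}.

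\begin{theorem}\label{thm:inv}
\leavevmode
\begin{enumerate}
\item For every $\lambda$ there is a neat $K_0$ such that $\Omega(\lambda)\subset\Omega_K(\lambda)$ for all open $K\subset K_0$.
\item Suppose that, for some $\tau$, no two elements of $\Lambda_\tau$ differ by $1$. This holds if $\lambda$ is regular at some archimedean place. Then $\Omega_K(\lambda)\subset\Omega(\lambda)$ for every neat $K$.
\end{enumerate}
\end{theorem}

Call a datum \emph{cuspidal} if all its factors have cuspidal transfer. Let $\pi$ be a cuspidal $A$-datum with positive exponents. By Lemma \ref{lem:sign}(1) and \eqref{eq:adm}, the pairs $\{a,a-2\nu_n\}$ with $a\in B_\tau^n$ are the arcs of a parallel involution $\theta(\pi)$. The pairing of roots in the next proof is the one used for vanishing theorems in \cite{BC83} and \cite{LS04}.

\begin{lemma}\label{lem:interval}
Let $\pi=(\pi_1,\dots,\pi_t)$ be as above and $\theta=\theta(\pi)$. Suppose that the term of $\pi$ in Theorem \ref{thm:franke} is non-zero. As $p$ runs through the degrees in which it is non-zero, $\omega(A)-p$ runs through
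\[
\Sigma(\theta)-\tfrac12(l(\theta)+\rk\theta)+[t,\rk\theta].
\]
\end{lemma}

\begin{proof}
The upper ends of the arcs of $\theta_\tau$ form $A_\tau$, and the lower ends form $-A_{\bar\tau}$. Hence $\Sigma(A)=\Sigma(\theta)$. Counting arcs up to the symmetry $(\tau,a)\mapsto(\bar\tau,-a)$ gives $\rk\theta=\sum_nv_n$, with $v_n$ as in (F3).

Let $P$ be the standard parabolic subgroup of $G_0$ with Levi factor $M_{r_1}\times\dots\times M_{r_t}\times G_r$, and $\Phi$ the set of roots of its unipotent radical. Let $y$ be the Weyl conjugate of $-(\lambda+\rho)$ which is antidominant for this Levi factor and has coordinates $B^n$ on $M_{r_n}$. Then $l(A)+l(\pi)$ is the number of $\alpha\in\Phi$ with $\langle y,\alpha^\vee\rangle>0$.

Let $\theta$ act through its permutation of the coordinates of $y$. Then $y-\theta y=2\nu$, where $\nu$ is the dominant vector equal to $\nu_n$ on $M_{r_n}$ and to $0$ on $G_r$. Moreover $\theta$ acts by $-1$ on the split centre of the Levi factor. So $\alpha\mapsto\alpha'=-\theta\alpha$ is an involution of $\Phi$, and
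\[
\langle y,\alpha^\vee\rangle+\langle y,\alpha'^\vee\rangle=2\langle\nu,\alpha^\vee\rangle .
\]
For $\alpha\in\Phi$, the right side is $\geq0$. Since $y$ is regular, at least one of the two terms on the left is positive. The roots of $G_0$ for which both are positive are those which are positive on $y$ and negative on $\theta y$. There are $l(\theta)$ of them, and they lie in $\Phi$ because they are positive on $\nu$. Therefore
\[
2\bigl(l(A)+l(\pi)\bigr)=|\Phi|+l(\theta).
\]

The quotient of $M_{r_n}(\R)$ by a maximal compact subgroup has dimension $2u_n+v_n$. As $P(\R)$ acts transitively on $\cD_0$, we get $2c_r=|\Phi|+2\sum_nu_n+\rk\theta$. Combining the two formulas,
\[
\omega(A)-l(\pi)-\sum_nu_n=\Sigma(\theta)+\tfrac12(\rk\theta-l(\theta)).
\]
By (F3), $p$ runs through $l(\pi)+\sum_nu_n+[0,\rk\theta-t]$. The lemma follows.
\end{proof}

The construction by automorphic induction in the next lemma goes back to Clozel \cite{Clo87}.

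\begin{lemma}\label{lem:exist}
Let $B=(B_\tau)_\tau$ be a family of subsets $B_\tau\subset\Lambda_\tau$ of size $m=ke$, with $B_{\bar\tau}=2\nu-B_\tau$. There is a unitary discrete automorphic representation $\pi^u$ of $M_k$, with cuspidal transfer, such that $\pi^u|\det|^\nu$ has infinitesimal character $B$.
\end{lemma}

\begin{proof}
Suppose first that $E=F$ and $m$ is odd, so that $D=F$. Then $\nu\in B_\tau$, and each $B_\tau-\nu$ is a symmetric set of integers. The case $m=1$ is trivial. For $m\geq3$ we use the main theorem of \cite{BR17}: over a totally real field, $\GL_m$ has non-zero cuspidal cohomology at some level for every self-dual algebraic coefficient system.

In the other cases, let $S$ be a non-empty finite set of finite places of $E$, containing those where $D$ ramifies. In type A we may take all of them split over $F$, since $D$ has an involution of the second kind. There is a CM field $E'$, cyclic of degree $m$ over $E$, with local degree $m$ at each place of $S$. This follows from the existence of cyclic extensions with prescribed local degrees \cite[Ch.~X]{AT}. In type C, one prescribes local degree 2 at the real places. In type A, one composes $E$ with a totally real cyclic extension of $F$.

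Number the elements of $B_\tau$ as $a_{\tau'}$, where $\tau'$ runs through the embeddings of $E'$ above $\tau$, in such a way that $a_{\tau'}+a_{\bar\tau'}=2\nu$. In type C this is possible because $a\mapsto2\nu-a$ has no fixed point on a set of even size. Since $E'$ is CM, it has a Hecke character with these exponents at infinity. After a twist of finite order, its component above each place of $S$ has $m$ distinct Galois conjugates. Its automorphic induction \cite{AC89,Hen12} has infinitesimal character $B$ and is supercuspidal at $S$. It is therefore cuspidal, and it is a transfer by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
(2) By Lemma \ref{lem:sign}(1), every datum is cuspidal. If $(N_A^p)^+\neq0$, then a datum $\pi$ with positive exponents contributes in degree $p$ to Theorem \ref{thm:franke}. It has at least $t(\theta(\pi))$ factors. So $\omega(A)-p\in I(\theta(\pi))$ by Lemma \ref{lem:interval}.

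(1) Let $\theta$ be parallel, with spans $2\nu_1>\dots>2\nu_t$. Let $B^n_\tau$ be the set of upper ends of the arcs of $\theta_\tau$ of span $2\nu_n$. The union $A$ of the $B^n$ belongs to some $\cA_r$. Lemma \ref{lem:exist} provides a cuspidal $A$-datum $\pi$ with $\theta(\pi)=\theta$ and $t=t(\theta)$ factors. Twist the factors by characters of finite order, so that all $H^*(\pi_{n,\infty})$ are non-zero and the central characters have distinct conductors.

Suppose that the term of a datum $\pi'$ has a subquotient in common with that of $\pi$. By (F2), the transfers of $\pi$ and $\pi'$ have the same cuspidal support. No two members of this support differ by a power of $|\det|$. By (F1), $\pi'$ is cuspidal and has the same exponents as $\pi$, with the same multiplicities. So it has the same filtration degree. Hence no differential enters or leaves the term of $\pi$.

By Lemma \ref{lem:interval}, $(N^p_A)^+\neq0$ whenever $\omega(A)-p\in I(\theta)$. Choose a non-zero vector in each of these spaces, for each of the finitely many $\theta$. If $K$ is small, each vector is fixed by the image of $K\cap M_rW_r(\Q)$ in $M_r(\Q)$, which belongs to $\cG_r(K)$.
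\end{proof}

\subsection{Hilbert-Siegel varieties of genus 2}

\begin{proof}[Proof of Theorem \ref{thm:g2}]
Put $x_\sigma=k_{1,\sigma}+2$ and $y_\sigma=k_{2,\sigma}+1$, so that $\Lambda_\sigma=\{\pm x_\sigma,\pm y_\sigma\}$. We apply Corollary \ref{cor:weights}. Only those $A$ matter which admit a datum with positive exponents. We will use that a neat group of units of $F$ has norm $1$.

\emph{The Klingen strata.} For $r=1$, the family $A$ must consist of one positive number, independent of $\sigma$. Write it $\kappa+2$. It equals $y_\sigma$ on a set $J$ and $x_\sigma$ elsewhere, which is the condition in (1). We have $c_1=2d$ and $l(A)=3d-|J|$, so $\omega(A)=d\kappa+d+|J|$. Each $\Gamma\in\cG_1(K)$ is free abelian of rank $d-1$. It acts trivially on $U_A$, which is a power of the norm. All its cohomology is positive, and is non-zero exactly in the degrees $[0,d-1]$. This gives the intervals (1).

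\emph{The Siegel strata.} For $r=2$, the sum of the two elements of $A_\sigma$ must be a positive number $\kappa+3$ independent of $\sigma$. So $A_\sigma=\{x_\sigma,-y_\sigma\}$ on a set $J$, and $A_\sigma=\{x_\sigma,y_\sigma\}$ elsewhere. This is the condition in (2). We have $c_2=3d$ and $l(A)=3d-|J|$, so
\[
\omega(A)=d(\kappa+3)+|J|.
\]
Let $\Gamma\in\cG_2(K)$. Its subgroup of scalars $\Gamma_Z\simeq\Z^{d-1}$ acts trivially on $U_A$. The quotient $\Gamma/\Gamma_Z$ acts freely on the product of $d$ hyperbolic planes, preserving the orientation. Let $Y$ be the quotient manifold and $h$ its number of cusps. The determinant embeds $\Gamma_Z$ with finite index in $\det\Gamma$, so the Leray-Hirsch theorem gives
\begin{equation}\label{eq:LH}
H^*(\Gamma,U_A)\simeq H^*(Y,U_A)\otimes\textstyle\bigwedge^*\C^{d-1}.
\end{equation}
By the Gauss-Bonnet formula \cite{Har71},
\begin{equation}\label{eq:euler}
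\chi(Y,U_A)=\chi(Y)\dim U_A\neq0 .
\end{equation}
The cuspidal part of $H^*(Y,U_A)$ lies in degree $d$. If it is non-zero, it gives positive classes in exactly the degrees $[d,2d-1]$ of \eqref{eq:LH}, hence the interval (2).

Suppose that $A_\sigma$ depends on $\sigma$. Then every datum consists of a single cuspidal factor. So all the cohomology is cuspidal, and it is non-zero by \eqref{eq:euler}.

Suppose now that $A_\sigma$ is constant. Then $x_\sigma=x$ and $y_\sigma=y$ are constant. Up to a power of the norm of the determinant, $U_A=\bigotimes_\sigma\Sym^m$ for some $m\geq0$. Each of the $h$ components of the Borel-Serre boundary of $Y$ has Poincar\'e polynomial $(1+T^d)(1+T)^{d-1}$ with these coefficients. We use the following description of Eisenstein cohomology; see \cite{Har87}, \cite[Ch.~III]{Fre90} and \cite[Thm.~1.1]{MSYZ15}. It is stated there for groups with totally positive determinants, and passes to $Y$ by taking invariants under a finite group.
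\begin{itemize}
\item If $m>0$, a complement of the cuspidal part restricts isomorphically onto the boundary cohomology of degrees $\geq d$. Its Poincar\'e polynomial is $hT^d(1+T)^{d-1}$.
\item If $m=0$, restriction to the boundary is onto in the degrees $[d,2d-2]$. For $d\geq2$, the space $H^{2d-1}(Y,\C)$ has dimension $h-1$.
\end{itemize}

Let $A_\sigma=\{x,-y\}$, so that $m=x+y-1\geq2$. The Eisenstein data have exponents $(x,-y)$, so the positive part is the cuspidal part. For $d\geq2$, the Eisenstein part has Euler characteristic $0$, and the cuspidal part is non-zero by \eqref{eq:euler}. For $d=1$, let $g_Y$ be the genus of $Y$. The cuspidal part has dimension
\[
(m+1)(2g_Y-2+h)-h\geq2(3g_Y+h-3).
\]
The right side is positive unless $(g_Y,h)=(0,3)$. In that case the neat group $\Gamma\subset\SL_2(\Q)$ would be generated by two unipotent matrices with unipotent product. Such matrices commute, which is absurd. So the interval (2) occurs.

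Let $A_\sigma=\{x,y\}$, so that $m=\kappa_1-\kappa_2$ and $\omega(A)=d(\kappa_1+\kappa_2)+3d$. All data have positive exponents, so all the cohomology is positive. If $m>0$, the space \eqref{eq:LH} is non-zero exactly in the degrees $[d,3d-2]$. If $m=0$, we also have $H^0(Y,\C)\neq0$ and $H^{2d}(Y,\C)=0$. Then \eqref{eq:LH} is non-zero in the degrees $[0,3d-3]$ and vanishes above $3d-2$. It is non-zero in degree $3d-2$ if and only if $d=1$ or $h\geq2$. This gives the interval (3), which contains the interval (2) for $J=\varnothing$.
\end{proof}

\begin{remark}\label{rmk:correction}
Take $d=2$ and $k_1=k_2=(0,2)$. This weight is not Kostant parallel in the sense of \cite{Cav19}, so the main theorem there asserts that the boundary motive is zero. By Theorem \ref{thm:g2}, its weights are $-1,0,1,2$.

Its non-vanishing can be seen directly. The space $H^2(W_2,V_\lambda)$ contains
\[
U=\bigotimes_\sigma\bigl(\Sym^{2k_{1,\sigma}+2}\otimes{\det}^{-k_{1,\sigma}-2}\bigr),
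\]
on which a scalar unit $u$ acts by $\prod_\sigma\sigma(u)^{-2}=1$. The formulas \eqref{eq:LH} and \eqref{eq:euler} hold for $U$ and give $H^*(\Gamma,U)\neq0$. By Pink's theorem, the degeneration is non-zero.

The discrepancy comes from \cite[Sect.~2.2.2]{Cav19}. There, the action of $\det\Gamma$ on the cohomology of $\Gamma\cap\SL_2(F)$ is computed from the powers of the determinant alone. But a scalar lift also acts non-trivially on the symmetric powers. By Theorem \ref{thm:g2}, the weights $0$ and $1$ occur exactly when $k_2=0$ or $k_1=k_2$, where in the second case the vectors need not be constant. The construction of the intersection motive in \cite{Cav19} for weights which are not completely irregular is unaffected.
\end{remark}

\subsection{The motives over the reflex field}
Let $s$ be the structure morphism of $S_K^*$. Weight conservativity is not available for the direct images under $s$, which are in general not of abelian type. For regular $\lambda$ we can nevertheless find their weights.

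\begin{corollary}\label{cor:abs}
Let $\lambda$ be regular and $K$ small enough. Then
\[
\Wt(s_*i_*i^*j_*\lV)=\Omega(\lambda)\cup(1-\Omega(\lambda)),\qquad \Wt(s_*j_*\lV)=\{0\}\cup\Omega(\lambda).
\]
\end{corollary}

\begin{proof}
The functor $s_*i_*$ is weight exact. So Theorem \ref{thm:inv} gives the inclusion $\subset$ in the first formula. The motive $s_*j_*\lV$ has weights $\geq0$. It is an extension of $s_*i_*i^*j_*\lV$ by $s_*j_!\lV$, which has weights $\leq0$. By the octahedral axiom it avoids each $n\geq1$ which $s_*i_*i^*j_*\lV$ avoids. This gives $\subset$ in the second formula.

For the converse, note that every $U'_A$ has regular highest weight. Its intersection cohomology on the Baily-Borel compactifications for $G_r$ is thus concentrated in the middle degree, by Zucker's conjecture \cite{Loo88,SS90} and by \cite{BC83,VZ84}. It is non-zero at small level, since discrete series then occur in the cuspidal spectrum \cite{Clo86}. Hence each non-zero tower on the right side of Theorem \ref{thm:main}, and its dual, has hypercohomology in degree $0$ only, and this hypercohomology is non-zero for small $K$. For $\cT=j_*\cF$ and for $\cT=i_*i^*j_*\cF$ it follows that
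\[
\Gr_a^WH^m(S^*_{K,\overline\Q},\cT)=H^0\bigl(S^*_{K,\overline\Q},\Gr^W_a\pH^m\cT\bigr).
\]
So for each listed integer $n$ there is an $m$ such that the weight $w(\lambda)+m+n$ occurs in $H^m$. This is impossible for a motive avoiding weight $n$.
\end{proof}

\begin{remark}\label{rmk:limit}
The hypothesis of Theorem \ref{thm:inv}(2) cannot be dropped. In genus 2 with $\kappa_1=\kappa_2$, the largest weight is $2d\kappa_1+3d$, while the largest element of $\Omega(\lambda)$ is $2d\kappa_1+2d$.

More generally, take a Hilbert-Siegel variety of genus $g$, and let all coordinates $k_{n,\sigma}$ equal $\kappa$. Let $A\in\cA_g$ consist of all the positive elements of the $\Lambda_\sigma$. Then $\omega(A)=gd\kappa+d_0$, neat groups act trivially on $U_A$, and $N_A^*$ is positive. Every other family $A'$ has $\omega(A')\leq(gd-1)\kappa+O(1)$. For large $\kappa$, Corollary \ref{cor:weights} shows that the weights $>gd\kappa$ are exactly the integers $gd\kappa+d_0-p$ with $H^p(\Gamma,\C)\neq0$ for some $\Gamma\in\cG_g(K)$. A closed list for all $\lambda$ would therefore determine these degrees, which we do not do here.
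\end{remark}

\begin{thebibliography}{MSYZ15}
\bibitem[Anc15]{Anc15} G.~Ancona, \emph{D\'ecomposition de motifs ab\'eliens}, Manuscripta Math. 146 (2015).
\bibitem[AC89]{AC89} J.~Arthur, L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.
\bibitem[AT]{AT} E.~Artin, J.~Tate, \emph{Class field theory}, Benjamin, 1968.
\bibitem[Bad08]{Bad08} A.~I.~Badulescu, \emph{Global Jacquet-Langlands correspondence, multiplicity one and classification of automorphic representations}, Invent. Math. 172 (2008).
\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BR17]{BR17} C.~Bhagwat, A.~Raghuram, \emph{Endoscopy and the cohomology of $\GL(n)$}, Bull. Iranian Math. Soc. 43 (2017); arXiv:1506.01941.
\bibitem[BC83]{BC83} A.~Borel, W.~Casselman, \emph{$L^2$-cohomology of locally symmetric manifolds of finite volume}, Duke Math. J. 50 (1983).
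\bibitem[Cav19]{Cav19} M.~Cavicchi, \emph{On the boundary and intersection motives of genus 2 Hilbert-Siegel varieties}, Doc. Math. 24 (2019); arXiv:1805.00440.
\bibitem[Cloi17]{Cloi17} G.~Clo\^itre, \emph{On the interior motive of certain Shimura varieties: the case of Picard varieties}, arXiv:1705.03235.
\bibitem[Clo86]{Clo86} L.~Clozel, \emph{On limit multiplicities of discrete series representations in spaces of automorphic forms}, Invent. Math. 83 (1986).
\bibitem[Clo87]{Clo87} L.~Clozel, \emph{On the cuspidal cohomology of arithmetic subgroups of $\SL(2n)$ and the first Betti number of arithmetic 3-manifolds}, Duke Math. J. 55 (1987).
\bibitem[Clo90]{Clo90} L.~Clozel, \emph{Motifs et formes automorphes}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[Fra98]{Fra98} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ec. Norm. Sup. 31 (1998).
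\bibitem[Fre90]{Fre90} E.~Freitag, \emph{Hilbert modular forms}, Springer, 1990.
\bibitem[GHM94]{GHM94} M.~Goresky, G.~Harder, R.~MacPherson, \emph{Weighted cohomology}, Invent. Math. 116 (1994).
\bibitem[Har71]{Har71} G.~Harder, \emph{A Gauss-Bonnet formula for discrete arithmetically defined groups}, Ann. Sci. \'Ec. Norm. Sup. 4 (1971).
\bibitem[Har87]{Har87} G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. 89 (1987).
\bibitem[HZ94]{HZ94} M.~Harris, S.~Zucker, \emph{Boundary cohomology of Shimura varieties II}, Invent. Math. 116 (1994).
\bibitem[Hen12]{Hen12} G.~Henniart, \emph{Induction automorphe globale pour les corps de nombres}, Bull. Soc. Math. France 140 (2012).
\bibitem[JS81]{JS81} H.~Jacquet, J.~Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).
\bibitem[LS04]{LS04} J.-S.~Li, J.~Schwermer, \emph{On the Eisenstein cohomology of arithmetic groups}, Duke Math. J. 123 (2004).
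\bibitem[Loo88]{Loo88} E.~Looijenga, \emph{$L^2$-cohomology of locally symmetric varieties}, Compositio Math. 67 (1988).
\bibitem[LR91]{LR91} E.~Looijenga, M.~Rapoport, \emph{Weights in the local cohomology of a Baily-Borel compactification}, Proc. Sympos. Pure Math. 53 (1991).
\bibitem[MW89]{MW89} C.~M\oe glin, J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ec. Norm. Sup. 22 (1989).
\bibitem[Mor08]{Mor08} S.~Morel, \emph{Complexes pond\'er\'es sur les compactifications de Baily-Borel: le cas des vari\'et\'es de Siegel}, J. Amer. Math. Soc. 21 (2008).
\bibitem[Mor25]{Mor25} S.~Morel, \emph{Mixed $\ell$-adic complexes for schemes over number fields}, Doc. Math. 30 (2025).
\bibitem[MSYZ15]{MSYZ15} S.~M\"uller-Stach, M.~Sheng, X.~Ye, K.~Zuo, \emph{On the cohomology groups of local systems over Hilbert modular varieties via Higgs bundles}, Amer. J. Math. 137 (2015).
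\bibitem[Nai99]{Nai99} A.~Nair, \emph{Weighted cohomology of arithmetic groups}, Ann. of Math. 150 (1999).
\bibitem[Nai]{Nai13} A.~Nair, \emph{Mixed structures in Shimura varieties and automorphic forms}, preprint.
\bibitem[Ni26]{Ni26} M.~Ni, \emph{Weighted cohomology, Hodge theory and intersection cohomology of Shimura varieties}, arXiv:2603.24464.
\bibitem[Pin90]{Pin90} R.~Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.
\bibitem[Pin92]{Pin92} R.~Pink, \emph{On $\ell$-adic sheaves on Shimura varieties and their higher direct images in the Baily-Borel compactification}, Math. Ann. 292 (1992).
\bibitem[RS90]{RS90} R.~W.~Richardson, T.~A.~Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).
\bibitem[SS90]{SS90} L.~Saper, M.~Stern, \emph{$L_2$-cohomology of arithmetic varieties}, Ann. of Math. 132 (1990).
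\bibitem[VZ84]{VZ84} D.~Vogan, G.~Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).
\bibitem[Wil12]{Wil12} J.~Wildeshaus, \emph{On the interior motive of certain Shimura varieties: the case of Hilbert-Blumenthal varieties}, Int. Math. Res. Not. (2012).
\bibitem[Wil15]{Wil15} J.~Wildeshaus, \emph{On the interior motive of certain Shimura varieties: the case of Picard surfaces}, Manuscripta Math. 148 (2015).
\bibitem[Wil17]{Wil17} J.~Wildeshaus, \emph{Intermediate extension of Chow motives of Abelian type}, Adv. Math. 305 (2017).
\bibitem[Wil18]{Wil18} J.~Wildeshaus, \emph{Weights and conservativity}, Algebr. Geom. 5 (2018).
\bibitem[Wil19a]{Wil19a} J.~Wildeshaus, \emph{Chow motives without projectivity, II}, Int. Math. Res. Not.; arXiv:1705.10502.
\bibitem[Wil19b]{Wil19b} J.~Wildeshaus, \emph{On the intersection motive of certain Shimura varieties: the case of Siegel threefolds}, Ann. K-Theory 4 (2019).
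\end{thebibliography}

\end{document}
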